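# Stability of First-Order Transitions under Quenched Dilution in Three and More Dimensions

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Impurities soften first-order transitions, and in two dimensions any amount of them removes the latent heat [1]. The three-dimensional case is more delicate. In simulations of the site-diluted Potts model, the apparent first-order region shrinks quickly as the lattice grows, so it could be a finite-size effect.

The thesis of Gordillo-Guerrero [2] concluded that this region survives for $Q=4$ and $Q=8$ states. By extrapolating Monte Carlo data, it placed the end of the first-order line at spin concentrations $p=0.954(3)$ and $p=0.922(1)$. Later simulations studied the exponents at this endpoint [3].

In this work we prove that the existence of the first-order region follows from the phase structure of the pure model alone. We obtain two results, for every $Q$ and every dimension $D\ge3$.

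1. Suppose that two phases coexist with positive surface tension at some concentration $p_0$. Then the transition is of first order at all nearby concentrations, and the latent heat is continuous at $p_0$. The tension may be arbitrarily small, and $p_0$ need not be close to 1.
2. If the pure model has a first-order transition with the usual $Q+1$ phases, then the transition survives weak dilution.

Neither statement requires large $Q$, low temperature, or a symmetry between the coexisting phases. For $Q=4$ and $8$, the second one replaces the extrapolation in the disordered system by the accepted description of the pure system. That description remains a hypothesis for these values of $Q$.

Section 2 reviews earlier work and Section 3 defines the model. Section 4 contains the theorems and their proofs. Two auxiliary lemmas are proved in the appendices.

## 2 Analytical Framework

### 2.1 Predictions

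Imry and Wortis [4] compared the cost $\Sigma L^{D-1}$ of a droplet with the free energy, of order $L^{D/2}$, that it can gain from the disorder. This suggests that any positive surface tension $\Sigma$ protects the transition when $D\ge3$. Cardy and Jacobsen [5] mapped the large-$Q$ model onto the random field Ising model (RFIM). They predicted a first-order line ending at a tricritical point, where $\Sigma$ vanishes.

### 2.2 Rigorous results

Rounding in $D\le2$ was proved by Aizenman and Wehr [1]; see [6] for the length at which it sets in. Order in the three-dimensional RFIM was established by Bricmont and Kupiainen [7]. Ding and Zhuang [8] gave a short proof, which Ding, Liu and Xia [9] extended to the whole ordered phase. Chen et al. [10] generalised it to models with a Peierls condition and a local symmetry. These arguments use a symmetry that exchanges the phases, and none exchanges the ordered and disordered Potts phases. Zahradník [11] proposed a Pirogov–Sinai approach to random systems without symmetry, in a perturbative regime.

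We borrow several ideas:

- the combination of a Peierls argument with the coarse graining of Fisher, Fröhlich and Spencer [12], as in [8];
- block phase labels and cuts along a section with few defects [13];
- the control of interface free energies by disagreements on a surface [14];
- sequential entropy couplings [15].

## 3 The Model

Let $\mathbb T$ be the torus of side $L$ in dimension $D\ge3$. Each site is occupied ($\epsilon_x=1$) independently with probability $p$. The spins take $Q\ge2$ values, and
$$\mathcal H=-\sum_{\langle x,y\rangle}\epsilon_x\epsilon_y\delta_{\sigma_x\sigma_y}.$$
We write $\mathbb P$ and $\mathbb E$ for probability and average over samples. All lengths are powers of 2. A *$k$-block* is a cube of the tiling of $\mathbb T$ by cubes of side $k$.

We use the random-cluster representation, with a field $h_e$ on each edge:
$$Z(h)=\sum_\eta Q^{k(\eta)}e^{h\cdot\eta}.$$
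Here $\eta$ is a set of open edges with occupied ends, and $k(\eta)$ counts clusters, vacant sites included. The associated measure is $\phi_h$. The Potts model at inverse temperature $\beta$ corresponds to the constant field $b=\log(e^\beta-1)$.

The limit $f(b,p)=\lim L^{-D}\,\mathbb E\log Z(b)$ is convex in $b$, Lipschitz in $p$, self-averaging, and independent of boundary conditions. The latent heat is the jump of $\partial_bf$ divided by $1-e^{-\beta}$.

For a set of sites $A$, let $E(A)$ consist of the edges $\{x,x+e_i\}$ with $x\in A$. Let $X_A$ count the open edges of $E(A)$, and put $\rho_A=X_A/|A|$. We use the following standard facts (see [16] for the first two).

- **(F1)** The FKG inequality holds. Thus $\log Z(h)$ is supermodular in $h$, and $\phi_h$ increases with $h$ and with the boundary condition, which is a partition of the boundary vertices.
- **(F2)** Merging two classes of a boundary condition multiplies the partition function by a factor in $[1/Q,1]$. For bounded fields, changing one $\epsilon_x$ changes $\log Z$ by a bounded amount.
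- **(F3)** $\log\phi[e^F]\ge\nu[F]-H(\nu|\phi)$, where $H$ is the relative entropy. Equality holds for $\nu\propto e^F\phi$.
- **(F4)** If a box of bounded aspect ratio is split into two parts separated by $j$ bonds, the smaller part has at most $Cj^{D/(D-1)}$ sites.

Fix $b_0$ and $p_0\in(0,1]$. Let $\rho_-\le\rho_+$ be the one-sided derivatives of $f(\cdot,p_0)$ at $b_0$, and let $\Delta=\rho_+-\rho_-$. Define
$$\psi(\rho)=\max\{0,\min(\rho-\rho_-,\rho_+-\rho)\},\qquad \Psi_s(U)=s^D\sum_{s\text{-blocks }B\subset U}\psi(\rho_B),$$
and write $\Psi_s=\Psi_s(\mathbb T)$. This quantity measures the volume of the $s$-blocks that are in neither phase.

**Definition.** There is *coexistence with positive surface tension* at $(b_0,p_0)$ if $\Delta>0$ and the following holds. For every $\delta>0$ there is $\tau>0$ such that, for all large $s$,
$$\phi_{b_0}(\Psi_s>\delta L^D)\le e^{-\tau L^D/s}\tag{1}$$
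with $\mathbb P$-probability tending to 1 as $L\to\infty$.

Mixing the phases at scale $s$ requires an interface area of order $L^D/s$. So (1) says that this area has a positive cost, and that no phase of intermediate energy exists.

Since $\Psi_s\le DL^D$, condition (1) provides numbers $\tau(\delta)\in(0,1]$ such that, for all large $s$,
$$\limsup_{L\to\infty}L^{-D}\,\mathbb E\log\phi_{b_0}\big[e^{\lambda\Psi_s}\big]\le\lambda\delta,\qquad\lambda=\tau(\delta)/s.\tag{2}$$

## 4 Results

**Theorem 1.** *Let $D\ge3$, and assume coexistence with positive surface tension at $(b_0,p_0)$. For every $p$ close enough to $p_0$, there is a point $b_c(p)$ at which $\partial_bf(\cdot,p)$ jumps. As $p\to p_0$, we have $b_c(p)\to b_0$, and the two one-sided derivatives tend to $\rho_-$ and $\rho_+$.*

In particular, a first-order line cannot end at such a point.

**Theorem 2.** *Let $D\ge3$. Assume that the pure Potts model has exactly $Q+1$ ergodic Gibbs states at $\beta_0$: one with energy density $e_d$ and zero magnetisation, and $Q$ with energy density $e_o<e_d$ and magnetisation of modulus $\mu>0$. Then there is $p^*<1$ such that the diluted model has a first-order transition for all $p>p^*$. As $p\to1$, its inverse temperature tends to $\beta_0$ and its latent heat to $e_d-e_o$.*

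The hypothesis of Theorem 2 is known to hold for large $Q$ [17].

### 4.1 Methods

To bound the probability of a contour, we raise the field on its ordered side and lower it on its disordered side. Configurations containing the contour then gain almost the full bulk free energy. The inhomogeneous system, however, must pay an interface free energy. The contour must therefore have been unlikely. This argument works in a whole window of temperatures, so the transition need not be located in advance.

Set $\delta_0=2^{-D-4}10^{-4}\Delta$ and $\tau_0=\tau(\delta_0)$. Constants $C,c$ depend only on $D,Q,b_0,\rho_\pm,\tau_0$.

We call $R$-blocks *cells*. For a cell $P$ and a small $a\ge0$, let $\phi^1_P$ be the wired measure on $E(P)$ at field $b_0+2a$. Let $\phi_P^0$ be the free measure at field $b_0-2a$. For fields between these values, they bound the law of $E(P)$ from above and below, whatever the configuration outside.

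For an $\ell$-block $K$, regard $\eta\cap E(K)$ as a graph on the closed cube $[0,\ell]^D$. Let $N_K$ count its clusters that meet two different faces. Define
$$\zeta_P=\phi_P^1[(\rho_P-\rho_+)_+]+\phi^0_P[(\rho_--\rho_P)_+],\qquad \chi_P=\frac{\ell}{R^D}\sum_{K\subset P}(\phi_P^1+\phi^0_P)[N_K].$$

**Lemma 1.** *For $a=0$ and $p=p_0$, we have $\lim_R\mathbb E\zeta_P=0$ and $\lim_\ell\limsup_R\mathbb E\chi_P=0$.*

The proof is in Appendix A. We choose the parameters in the following order.

1. Take $\delta$ small, and a power of two $m\ge\delta^{-1/D}$.
2. Take $\ell$ large, put $\kappa=\delta/(m\ell^D)$, and take $R$ so that $\mathbb E\chi_P<\delta$ and $\mathbb E\zeta_P<\kappa$.
3. Put $\tau_1=\tau(\kappa)$, and take a power of two $M\ge m/(\tau_1\kappa)$.
4. Take $s$ large, and put $r=Ms$, $w=r/m$, $a=\tau_0/w$.
5. Take $p$ close to $p_0$, and then $L$ large.

The bounds in item 2 persist by continuity in $a$ and $p$. From now on, $b$ is any value with $|b-b_0|\le a/2$.

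### 4.2 The interface free energy

Write $\phi_u$ for the measure with constant field $u$, and define
$$\mathcal I(h)=\sum_e\int_b^{h_e}\phi_u(\eta_e)\,du-\log\frac{Z(h)}{Z(b)}.$$
This vanishes for constant $h$ and does not depend on $b$.

Let $A$ be a union of $s$-blocks. Let $h^{A,t}$ equal $b_0+t+a$ on $E(A)$ and $b_0+t-a$ elsewhere. Put
$$I_A=\frac1a\int_{-a/2}^{a/2}\mathcal I(h^{A,t})\,dt.$$
By (F1), $I_A$ is submodular in $A$. It is also non-negative: start from the lower field, raise the field on $E(A)$, and use monotonicity. Its mean is translation invariant.

**Lemma 2.** *For every such $A$ and every $v\in s\mathbb Z^D$ with $|v|_\infty\le w$,*
$$\mathbb EI_A\ge\frac{\tau_0\delta_0}{4w}\,|A\triangle(A+v)|.$$

*Proof.* Put $\theta(A)=L^{-D}|A\triangle(A+v)|$ and $\lambda=\tau_0/(2w)=a/2$.

*Dense interfaces.* Suppose that $\theta(A)>10^{-4}$. Shift the tiling by $2w$-blocks by a random vector of $s\mathbb Z^D$. The sites $x$ and $x+v$ then share a block with probability at least $2^{-D}$. After translating $A$, we may therefore assume that
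$$\mathcal M:=\sum_{2w\text{-blocks }B}\min(|B\cap A|,|B\setminus A|)\ge2^{-D-1}\theta(A)L^D\ge 8\delta_0L^D/\Delta.$$

First take $p=p_0$, $b=b_0$ and $h=h^{A,t}$. For an $s$-block $B$, let $\rho_B^*$ be $\rho_+$ if $B\subset A$ and $\rho_-$ otherwise. Let $\hat\rho_B$ be $\rho_B$ truncated to $[\rho_-,\rho_+]$, and let $h_B$ be the field on $E(B)$.

By (F3), $\log(Z(h)/Z(b_0))=\phi_h[(h-b_0)\cdot\eta]-H(\phi_h|\phi_{b_0})$. Bound the entropy from below by (F3) and (2) at scale $2w$. With the convexity of $f$, this gives
$$\mathbb E\,\mathcal I(h)\ge\mathbb E\,\phi_h\Big[s^D\sum_B(h_B-b_0)(\rho^*_B-\rho_B)+\lambda\Psi_{2w}\Big]-\lambda\delta_0L^D-o(L^D).$$
Since $\lambda\le|h_B-b_0|\le3\lambda$ and $\psi$ is 1-Lipschitz,
$$(h_B-b_0)(\rho^*_B-\rho_B)\ge\lambda|\rho_B^*-\hat\rho_B|-3\lambda|\rho_B-\hat\rho_B|,$$
$$\Psi_{2w}\ge\Delta\mathcal M-s^D\sum_B\big(|\rho_B^*-\hat\rho_B|+|\rho_B-\hat\rho_B|\big).$$
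Also $\mathbb E\phi_h|\rho_B-\hat\rho_B|\le\mathbb E\zeta_P\le\delta_0$. Hence $\mathbb E\,\mathcal I(h)\ge3\lambda\delta_0L^D-o(L^D)$, uniformly in $A$ and $t$.

By (F2), changing $p_0$ to $p$ changes this mean by at most $C|p-p_0|L^D$. Thus
$$\mathbb EI_A\ge\lambda\delta_0L^D\qquad\text{whenever }\theta(A)>10^{-4}.\tag{3}$$

*Sparse interfaces.* For $\varepsilon>0$, the function $F(A)=\mathbb EI_A+\varepsilon\theta(A)$ is submodular. Put $g(\theta)=\theta+\theta^{3/2}$. Let $A$ minimise $F(A)/g(\theta(A))$ among the sets with $\theta(A)>0$. The minimum is positive. Write $\theta=\theta(A)$.

Take three independent uniform translates of $A$ by vectors of $s\mathbb Z^D$. Let $A_1,A_2,A_3$ be the sets of sites that belong to at least one, two and three of them. Three applications of submodularity give $\sum_jF(A_j)\le3F(A)$. By minimality,
$$\sum_jg(\theta(A_j))\le3g(\theta).$$

Let $\alpha$ be the fraction of pairs $(x,x+v)$ inside $A$, and $\alpha'$ the fraction outside, so that $\alpha+\alpha'=1-\theta$. Consider the pairs that are split by exactly one translate. They show that the means of $\theta(A_1),\theta(A_2),\theta(A_3)$ are at least
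$$3\theta\alpha'^2,\qquad6\theta\alpha\alpha',\qquad3\theta\alpha^2.$$
Moreover $\alpha^3+\alpha'^3+(2\alpha\alpha')^{3/2}\ge(\tfrac14+2^{-3/2})(\alpha+\alpha')^3$, with equality at $\alpha=\alpha'$. Jensen's inequality now yields
$$3\theta(1-\theta)^2+3.13\,(1-\theta)^3\theta^{3/2}\le3\theta+3\theta^{3/2}.$$
This is false for $0<\theta\le10^{-4}$. So the minimiser satisfies (3), and the minimum ratio is at least $\lambda\delta_0L^D/2$. Let $\varepsilon\to0$. ∎

### 4.3 Sample-to-sample fluctuations

Put $J_A=I_A-\mathbb EI_A$. The average over $t$ in the definition of $I_A$ is what makes the next bound possible without symmetry.

**Lemma 3.** *For all real $y$, $\ \log\mathbb Ee^{y(J_A-J_{A'})}\le Cy^2|A\triangle A'|$.*

*Proof.* Passing through $A\cap A'$, we may assume that $A'\subset A$. Put $U=A\setminus A'$. Write each of the two terms of $I_A-I_{A'}$ as an integral over the field on $E(U)$. Each is then twice an average, over deterministic fields $h$, of
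$$S=\int_{-a/2}^{a/2}\phi_{h+t}(X_U)\,dt.$$
By convexity it suffices to prove the bound for $S-\mathbb ES$.

Let $c_e=\int_{-a/2}^{a/2}\mathrm{Cov}_{h+t}(X_U,\eta_e)\,dt\ge0$. A derivative in $t$ is a covariance with $X_{\mathbb T}$. Therefore $c_e\le1$ and $\sum_ec_e\le D|U|$.

Let $S_x$ be the value of $S$ with the site $x$ vacated. Vacating $x$ amounts to conditioning its edges to be closed, an event of probability at least $c$. The FKG inequality then gives $0\le S-S_x\le C\sum_{e\ni x}c_e$. Hence
$$0\le S-S_x\le C,\qquad\sum_x(S-S_x)^2\le C|U|.$$
The modified logarithmic Sobolev inequality [18, Theorem 6.6] states that
$$\mathrm{Ent}(e^{yS})\le\sum_x\mathbb E\big[e^{yS}\big(e^{-y(S-S_x)}+y(S-S_x)-1\big)\big].$$
For $|y|\le c$ the right side is at most $Cy^2|U|\,\mathbb Ee^{yS}$, and Herbst's argument gives the claim. For $|y|>c$, use $0\le S\le D|U|$. ∎

From here on, two sites or blocks are *adjacent* if they touch, possibly at a corner. Connectedness refers to this adjacency. The next lemma is a version of [12], proved in Appendix B.

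**Lemma 4.** *Let $(J_A)$ be indexed by the subsets of a discrete torus of dimension $D\ge3$, whose side is a power of 2. Assume that $J$ vanishes on the empty and full sets, and that $\log\mathbb Ee^{y(J_A-J_{A'})}\le y^2|A\triangle A'|$. Let $\mathcal S_n$ be the family of sets $A$ whose boundary bonds all have an end in a connected set (depending on $A$) of at most $n$ sites containing the origin. For $\Lambda\ge\Lambda_0(D)$,*
$$\mathbb P\big(\max_{A\in\mathcal S_n}|J_A|>\Lambda n\big)\le e^{-c\Lambda^2n^{1/3}}.$$

### 4.4 The contour estimate

Label an $s$-block $B$ with $+$ if $\rho_B\ge(\rho_++\rho_-)/2$, and with $-$ otherwise. The *sign* of an $r$-block is its majority label. The block is *pure* if the other label occupies a fraction less than $\delta$. It is *good* if it and all adjacent blocks are pure and have the same sign.

For a set $\Gamma$ of $r$-blocks, let $\Gamma^*$ be $\Gamma$ together with the adjacent blocks. We call $\Gamma^*\setminus\Gamma$ the *collar*. A *pattern of size $n$* consists of a set $\Gamma$ of $n$ blocks and labels on $\Gamma^*$, such that:

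- **(P1)** $\Gamma$ lies in a connected set of at most $4n$ blocks containing the origin.
- **(P2)** The collar blocks are pure. Their signs extend to a function $\varsigma$ on the blocks outside $\Gamma$ that is equal on adjacent blocks.
- **(P3)** No block of $\Gamma$ is good.

There are at most $e^{CM^Dn}$ patterns of size $n$.

Put $\lambda_1=\tau_1/s$. For an $r$-block $B$, let $G_B$ be the maximum over boundary conditions of $\log\phi_{B,b}[e^{\lambda_1\Psi_s(B)}]$, where $\phi_{B,b}$ is the measure on $E(B)$. By (F2), the maximum and minimum differ by at most $Cr^{D-1}$. Conditioning block by block in (2) therefore gives $\mathbb EG_B\le\lambda_1\kappa r^D+Cr^{D-1}$ at $(b_0,p_0)$.

Passing to $(b,p)$ adds at most $Cmr^{D-1}$, and $\lambda_1\kappa r^D\ge mr^{D-1}$. So the non-negative variables
$$Y_B=\frac{G_B}{\lambda_1\kappa r^D}+\Big(\frac Rr\Big)^D\sum_{P\subset B}\Big(\frac{\zeta_P}{\kappa}+\frac{\chi_P}{\delta}\Big)$$
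have mean at most $C$.

Call a sample *$n$-regular* if the following hold for every $\Gamma$ of $n$ blocks satisfying (P1):

- **(R1)** $\sum_{B\in\Gamma^*}Y_B\le Cn$, with a suitably large $C$.
- **(R2)** $|J_A|\le\delta nr^{D-1}$ for every union $A$ of $s$-blocks whose boundary bonds all have an end in $\Gamma^*$.

The sum in (R1) depends on at most $Cnr^D$ occupation variables. Each changes it by at most $C'r^{1-D}$, with $C'$ independent of $s$. By McDiarmid's inequality, (R1) fails with probability at most $e^{Cn-c'nr^{D-2}}$.

For (R2), apply Lemma 4 to $J_A/(Cs^{D/2})$ on the torus of $s$-blocks, with $CM^Dn$ in place of $n$. The resulting $\Lambda$ is of order $\delta r^{D-1}M^{-D}s^{-D/2}$, which diverges with $s$ because $D\ge3$. For large $s$, therefore,
$$\sum_n\mathbb P(\text{the sample is not }n\text{-regular})\le\delta.\tag{4}$$

**Proposition.** *In an $n$-regular sample, the labels of any given pattern of size $n$ occur with $\phi_b$-probability at most $e^{-\delta nr^{D-1}}$.*

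*Proof.* Let $\nu$ be $\phi_b$ conditioned on these labels, and suppose that the bound fails. Then $H:=H(\nu|\phi_b)<\delta nr^{D-1}$.

*Step 1. Few blocks are mixed.* By (F3) and block-by-block conditioning, $\lambda_1\nu[\Psi_s(\Gamma^*)]\le H+\sum_{B\in\Gamma^*}G_B$. Thus (R1) gives
$$\nu[\Psi_s(\Gamma^*)]\le C\kappa nr^D.\tag{5}$$

*Step 2. A coupling in the collar.* We couple $\eta\sim\nu$ with a configuration $\eta'$ whose collar cells are independent. They have law $\phi_P^1$ where $\varsigma=+$ and law $\phi_P^0$ where $\varsigma=-$.

Reveal the cells one at a time. If a cell lies in an $s$-block whose label differs from $\varsigma$, sample $\eta'$ there independently. Otherwise, couple the conditional law of $\eta$ under $\nu$ optimally with its conditional law under $\phi_b$. Then couple the latter monotonically with the law of $\eta'$.

By the chain rule and Pinsker's inequality, the optimal coupling fails in an expected fraction at most $C(R^D/r)^{1/2}\le\kappa$ of the cells.

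In a $+$ block, $X_B\ge s^D(\rho_+-\psi(\rho_B))$. On the other hand, $\eta'$ has on average at most $R^D(\rho_++\zeta_P)$ open edges in a cell, and it contains $\eta$ unless the coupling has failed. The reverse inequalities hold in $-$ blocks. By (5) and (R1), the $s$-blocks with label $\varsigma$ therefore contain on average at most $C\kappa nr^D$ edges where $\eta\ne\eta'$.

The other $s$-blocks occupy at most a fraction $\delta$ of the collar. Since $\kappa\ell^D\le\delta$, on average at most $C\delta n(r/\ell)^D$ of the $\ell$-blocks contain a disagreement. Using (R1) again,
$$\sum_{K\subset\text{collar}}\Big(N_K(\eta')+C\ell^{D-1}\mathbf 1\{\eta\neq\eta'\text{ on }E(K)\}\Big)\tag{6}$$
has mean at most $C\delta nr^D/\ell$.

*Step 3. Choice of a surface.* Let $W_j$ be the set of sites within sup-distance $j$ of $\Gamma$. The layers $W_j\setminus W_{j-\ell}$, for $j=\ell,2\ell,\dots,r$, partition the collar. Choose a layer $T$ whose contribution $\mathcal N$ to (6) has mean at most $C\delta nr^{D-1}$. Put $W=W_j$ and $V=\mathbb T\setminus W$. Split $T$ and $V$ into $T_\pm$ and $V_\pm$ according to $\varsigma$.

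A configuration on $E(T_+)$ induces two boundary conditions on $E(V_+)$. In the *low* one, all remaining edges are closed. In the *high* one, all their ends are identified. We claim that:

> After at most $\mathcal N$ mergers, the low condition of either $\eta$ or $\eta'$ dominates the high condition of the other.

To see this, form a single class from the following vertices of the blocks $K\subset T_+$. If $\eta\ne\eta'$ on $E(K)$, take all vertices on the faces of $K$. Otherwise, take all clusters of $K$ that meet two faces.

A boundary vertex of $E(V_+)$ outside this class lies in the interior of a face shared by $V_+$ and a block $K$ where $\eta=\eta'$. Its cluster in $K$ meets only that face, so it touches no edge outside $E(K)\cup E(V_+)$. Its class is therefore the same in both conditions. This proves the claim. The same argument applies to $T_-$ and $V_-$.

*Step 4. The gain from the field.* Define a union $A$ of $s$-blocks as follows. An $s$-block contained in $W$ belongs to $A$ if its label is $+$. Any other $s$-block belongs to $A$ if $\varsigma=+$ there. Let $h=h^{A,t}$, with values $h_-\le b\le h_+$.

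For a boundary condition $\xi$ on $E(V_\pm)$, put
$$U_\pm(\xi)=\log\frac{Z^\xi_{V_\pm}(h_\pm)}{Z^\xi_{V_\pm}(b)}.$$
By (F1), $U_+$ is increasing and $U_-$ is decreasing in $\xi$. By (F2), a merger changes either by at most $\log Q$.

Condition on $E(W)$, and change the field first in $V_-$ and then in $V_+$. Monotonicity and (F3) give
$$\log\frac{Z(h)}{Z(b)}\ge-H+\nu\Big[\sum_{e\in E(W)}(h_e-b)\eta_e+U_+(\eta,\text{low})+U_-(\eta,\text{high})\Big].\tag{7}$$
By Step 3, the last two terms add up to at least
$$U_+(\eta',\text{high})+U_-(\eta',\text{low})-2\mathcal N\log Q.$$

The high condition of $\eta'$ stochastically dominates the condition $\xi$ induced on $E(V_+)$ by $\phi_{h_+}$. So the mean of $U_+(\eta',\text{high})$ is at least
$$\phi_{h_+}[U_+(\xi)]\ge-\log\phi_{h_+}[e^{-U_+(\xi)}]=\log\frac{Z(h_+)}{Z(b\text{ on }V_+,\ h_+\text{ elsewhere})}\ge\int_b^{h_+}\phi_u(X_{V_+})\,du.$$
The last inequality is monotonicity in the field outside $V_+$. In the same way, the mean of $U_-(\eta',\text{low})$ is at least $\int_b^{h_-}\phi_u(X_{V_-})\,du$.

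It remains to treat $W$. In an $s$-block $B\subset W$ labelled $+$,
$$X_B\ge s^D(\rho_+-\psi(\rho_B)),\qquad\phi_u(X_B)\le s^D\rho_++R^D\sum_{P\subset B}\zeta_P.$$
The reverse bounds hold for the label $-$. The part of $W$ not covered by whole $s$-blocks has volume at most $Csnr^{D-1}$. By (5) and (R1), replacing the sum over $E(W)$ in (7) by $\sum_{E(W)}\int_b^{h_e}\phi_u(\eta_e)\,du$ costs at most
$$Ca(\kappa r^D+sr^{D-1})n\le Cm(\kappa+1/M)\,nr^{D-1}\le C\delta nr^{D-1}.$$

Altogether, $H\ge\mathcal I(h^{A,t})-C\delta nr^{D-1}$. Averaging over $t$ and using (R2),
$$H\ge\mathbb EI_A-C\delta nr^{D-1}.\tag{8}$$
Here $\mathbb EI_A$ is the mean of Lemma 2, evaluated at the chosen set $A$.

*Step 5. The cost of the interface.* Let $B\in\Gamma$. By (P2) and (P3), both $A$ and its complement have volume at least $\delta r^D$ in the cube $B^*$ of side $3r$. Divide this cube into $(w/2)$-blocks.

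Consider two such blocks that are equal or share a face, with $A$-fractions $\alpha$ and $\alpha'$. They contribute at least
$$cw^D[\alpha(1-\alpha')+\alpha'(1-\alpha)]$$
to the average of $|A\triangle(A+v)|$ over the vectors $v$ of Lemma 2. There are two cases.

- The minority volumes inside these blocks add up to at least $\delta r^D/2$. The contribution of $B^*$ is then at least $c\delta r^D$.
- Otherwise, each majority sign occurs in at least $c\delta m^D$ blocks. By (F4), at least $c\delta^{(D-1)/D}m^{D-1}$ faces separate opposite majorities. Each contributes at least $cw^D$.

Since $m\ge\delta^{-1/D}$, the contribution is at least $c\,\delta^{(D-1)/D}wr^{D-1}$ in both cases. The cubes $B^*$ have bounded overlap, so Lemma 2 gives
$$\mathbb EI_A\ge c\,\delta^{(D-1)/D}nr^{D-1}.$$
For small $\delta$, this and (8) contradict $H<\delta nr^{D-1}$. ∎

### 4.5 The latent heat: proof of Theorem 1

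A *contour* is a connected component of the $r$-blocks that are not good. It is *small* if its diameter is less than $L/4$, and *large* otherwise.

Adjacent blocks of opposite sign belong to the same contour. Each triangle of mutually adjacent blocks thus contains zero or two such pairs from any given contour. Triangles generate all cycles of the adjacency graph on $\mathbb Z^D$. So for a small contour $\gamma$ there is a function $\varsigma_\gamma=\pm1$ that changes sign exactly across these pairs of $\gamma$, and equals $1$ outside its bounding box.

On $\gamma^*$, the function $\varsigma_\gamma$ agrees with the true signs up to a global flip. Hence a small contour whose bounding box contains the origin defines a pattern.

Now multiply the true signs by all the $\varsigma_\gamma$. The product changes sign only within large contours. It agrees with the true signs on these contours and their collars, because a large contour leaves every small bounding box. Each large contour has at least $L/(4r)$ blocks, so their union satisfies (P1). This union therefore also defines a pattern.

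By (4) and the Proposition, the sample-averaged probability that some pattern occurs is at most
$$\delta+\sum_{n\ge1}e^{CM^Dn-\delta nr^{D-1}}\le2\delta$$
for large $s$. When there is no large contour, all blocks outside the small bounding boxes are pure and have one sign. By translation invariance, the minority label on $\mathbb T$ has mean volume at most $C\delta L^D$.

Also $\mathbb E\phi_b[\Psi_s]\le\lambda_1^{-1}\sum_B\mathbb EG_B\le C\kappa L^D$. These two bounds give
$$\mathbb E\,\phi_b[\psi(\rho_{\mathbb T})]\le C\delta.$$

Where $f(\cdot,p)$ is differentiable, $\rho_{\mathbb T}$ converges in probability to $\partial_bf$. Hence $\partial_bf$ avoids the interval $(\rho_-+C\delta,\rho_+-C\delta)$ throughout the window $|b-b_0|\le a/2$.

On the other hand, $f(\cdot,p)\to f(\cdot,p_0)$ as $p\to p_0$. By convexity, for small $a$ and $p$ close to $p_0$, the one-sided derivatives at $b_0\pm a/2$ are within $\delta$ of $\rho_\pm$. The monotone function $\partial_bf$ must therefore jump across the avoided interval, at a single point $b_c(p)$. Since $\delta$ and $a$ can be arbitrarily small, the theorem follows. ∎

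### 4.6 The pure model: proof of Theorem 2

We verify (1) at $p_0=1$, and Theorem 1 then applies. The parameters in this subsection are chosen afresh, and constants may depend on $\mu$. We use Gaussian domination and the chessboard estimate [19].

Represent the spins by unit vectors $S_x$ pointing to the vertices of a regular simplex. Fix a small $\delta$, and take $\kappa\ll\delta$.

*Step 1. Small scales.* Call an $R$-block *atypical* if its energy density and modulus of magnetisation are at distance more than $\kappa$ from both $(e_o,\mu)$ and $(e_d,0)$. Its translates by at most $c\kappa R$ are then atypical with tolerance $\kappa/2$.

For large $R$, the ergodic theorem shows that the latter event has arbitrarily small probability in every translation-invariant Gibbs state. The empirical measure obeys a volume-order large deviation bound, whose rate vanishes only on these states [20, Chapter 15]. So for some $c_1>0$,
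$$\Pr(\text{a fraction at least }\kappa\text{ of the }R\text{-blocks is atypical})\le e^{-c_1L^D}.\tag{9}$$

*Step 2. Intermediate scales.* Let $G$ be the inverse of minus the lattice Laplacian, set to zero on constants. Put $\beta'=\beta_0(Q-1)/Q$. Gaussian domination states that
$$\langle e^{(g,S)}\rangle\le e^{(g,Gg)/2\beta'}\qquad\text{if }\textstyle\sum_xg_x=0.$$

Let $\Pi$ be the orthogonal projection given by averaging over $R$-blocks minus averaging over $2r$-blocks. The Poincaré inequality gives $\|\Pi G\Pi\|\le Cr^2$. The decay $|x|^{2-D}$ of the Green function gives $\mathrm{tr}\,\Pi G\Pi\le CL^DR^{2-D}$ for large $L$. Linearising the square with a Gaussian vector, we obtain for $\lambda=c/r^2$
$$\langle e^{\lambda\|\Pi S\|^2}\rangle\le\det(1-2\lambda\Pi G\Pi/\beta')^{-1/2}\le e^{C\lambda L^DR^{2-D}}.$$
For large $R$ it follows that
$$\Pr(\|\Pi S\|^2\ge\kappa L^D)\le e^{-c\kappa L^D/r^2}.\tag{10}$$

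*Step 3. Bad cubes.* A closed cube of side $2r$ is *good* if the energy densities of its $2^D$ closed subcubes are all within $\delta$ of $e_o$, or all within $\delta$ of $e_d$. Otherwise it is *bad*. This event is invariant under the reflections of the cube.

Suppose that a cube has an atypical fraction at most $2\kappa$, and contributes at most $2\kappa(2r)^D$ to $\|\Pi S\|^2$. Since $\mu>0$, all but a fraction $C\kappa$ of its $R$-blocks are then of one type. So the cube is good.

If all cubes of a tiling are bad, one of the events in (9) and (10) must therefore occur. Any $j$ cubes based at points of $r\mathbb Z^D$ include $j/2^D$ cubes from one tiling. By the chessboard estimate, they are all bad with probability at most $z^j$, where $z=e^{-c\kappa r^{D-2}}$. Fix $r$ so large that $z\ll\delta$.

*Step 4. Large scales.* This is a surface-order estimate in the spirit of [21]. Label each point of $r\mathbb Z^D$ by the type of its cube, choosing arbitrarily if the cube is bad. Good nearest neighbours share a subcube, so their labels agree.

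An $s$-block contains $N^D$ such points, where $N=s/r$. Let $\gamma$ be a connected cluster of bad points within the block. The disagreeing bonds with an end in $\gamma$ meet each plaquette an even number of times, so they bound a subset of the block. By (F4), its smaller side has at most $Cv(\gamma)$ points, where
$$v(\gamma)=\min(|\gamma|^{D/(D-1)},N^D)\le N|\gamma|.$$
Thus all but $C\sum_\gamma v(\gamma)$ points of the block are good and have one label.

Now sum over the clusters of all $s$-blocks. Expanding $\prod_\gamma(1+(e^{v(\gamma)/N}-1))$ gives
$$\Big\langle e^{\sum_\gamma v(\gamma)/N}\Big\rangle\le\exp\Big(\sum_{\gamma\text{ connected}}(e^{v(\gamma)/N}-1)z^{|\gamma|}\Big)\le e^{Cz(L/r)^D/N}.$$
So $\sum_\gamma v(\gamma)\le\delta(L/r)^D$, except with probability $\exp(-\delta L^D/(2r^{D-1}s))$. On this event, the energy densities of the $s$-blocks are on average within $C\delta$ of $\{e_o,e_d\}$.

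Given the spins, each satisfied edge is open independently with probability $1-e^{-\beta_0}$. For large $s$, this changes the average deviation by more than $\delta$ with probability at most $e^{-c\delta^2L^D}$. Finally, the one-sided derivatives of the free energy are the extreme energies of the Gibbs states, so
$$\rho_+=-(1-e^{-\beta_0})e_o,\qquad\rho_-=-(1-e^{-\beta_0})e_d.$$
This proves (1) with $C\delta$ in place of $\delta$. ∎

## 5 Conclusions

We have shown that, in $D\ge3$, two-phase coexistence with positive surface tension is stable under changes of the dilution. The latent heat is continuous at such a point. The first-order line can therefore end only where the tension vanishes or the two-phase picture fails, in agreement with the Cardy–Jacobsen scenario.

For weak dilution, no assumption on the tension is needed. The conclusion of [2], that first-order transitions survive quenched disorder in three dimensions, holds for every $Q$ whose pure model has the standard $Q+1$ phases.

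Three matters remain outside this work. We have not proved the hypothesis on the pure model for $Q=4$ or $8$. We obtain no numerical value for $p^*$. We have also not proved that the transition becomes continuous at stronger dilution.

## Appendix A. Proof of Lemma 1

For $y>0$, Jensen's inequality gives
$$yR^D\phi_P^1[(\rho_P-\rho_+)_+]\le\log\big(1+\phi_P^1[e^{yR^D(\rho_P-\rho_+)}]\big).$$
Divided by $R^D$, the mean of the right side tends to $f(b_0+y,p_0)-f(b_0,p_0)-y\rho_+=o(y)$. The free term is treated in the same way. Hence $\mathbb E\zeta_P\to0$.

Away from the boundary of the cell, the measures $\phi_P^1$ and $\phi^0_P$ converge monotonically to their infinite-volume limits. The sample averages of these limits are translation invariant. They are also insertion tolerant, since occupying the ends of an edge and opening it changes the joint weight by a bounded factor. By the Burton–Keane theorem [22], they have at most one infinite cluster.

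It remains to show that $N_K$ has mean $o(\ell^{D-1})$ under such a measure. Take $g\ll k\ll\ell$, and divide the clusters counted by $N_K$ into three kinds.

1. At most $Ck^2\ell^{D-2}$ clusters meet a face within distance $k^2$ of another face.
2. Every other cluster has at least $k^2$ vertices. So at most $C\ell^{D-1}/k$ of them stay within distance $2k$ of the boundary.
3. The remaining clusters cross the surface at depth $k$. Cover this surface by $C(\ell/g)^{D-1}$ boxes of side $g$. If one box meets two of these clusters, then two distinct clusters of the concentric box of side $k$ join it to the boundary of that box. By uniqueness, the probability $\pi(g,k)$ of this event tends to 0 as $k\to\infty$.

The upper limit of the mean of $N_K/\ell^{D-1}$ is thus at most $C/k+Cg^{1-D}+Cg\,\pi(g,k)$. Let $k\to\infty$ and then $g\to\infty$. ∎

## Appendix B. Proof of Lemma 4

Let $A\in\mathcal S_n$, so that $A$ has at most $Cn$ boundary bonds. Let $A_k$ be the union of the $2^k$-blocks in which $A$ has the majority. Then $A_0=A$. By (F4):

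- $|A_k\triangle A|\le C2^kn$;
- at most $n_k=Cn2^{-k(D-1)}$ pairs of face-sharing $2^k$-blocks have opposite majorities.

The set $A_k$ is empty or full as soon as $n_k<1$ or $2^k$ equals the side of the torus. Only scales with $2^k\le Cn^{1/2}$ therefore matter.

The opposite pairs determine $A_k$ up to complementation. Each pair contains a site of the connected set in the definition of $\mathcal S_n$. Order these sites along a walk of length $2n$ that starts at the origin and visits the whole set. Their successive displacements have total length at most $Cn$. There are at most $(Cn/j)^{Dj}$ such sequences of $j$ sites. Hence the number of possible pairs $(A_k,A_{k+1})$ is at most
$$\exp\big(C(k+1)n2^{-k(D-1)}\big).$$

For a fixed pair, the sub-Gaussian assumption gives
$$\mathbb P\Big(|J_{A_k}-J_{A_{k+1}}|>\frac{\Lambda n}{2(k+1)^2}\Big)\le2\exp\Big(-\frac{c\Lambda^2n}{2^k(k+1)^4}\Big).$$
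Since $D\ge3$, half of this exponent absorbs the number of pairs when $\Lambda\ge\Lambda_0$. Summing over the relevant scales bounds the total probability by $e^{-c\Lambda^2n^{1/3}}$. Outside this event, telescoping gives $|J_A|\le\Lambda n$. ∎
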